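\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pne}{\mathsf{PNE}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\ee}{\mathrm{e}}

\title[The time to reach a Pure Nash Equilibrium]{The time to reach a Pure Nash Equilibrium in Random Games with many actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
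Under Best Response Dynamics (BRD), a randomly chosen player switches at each step to an optimal action. For random games with a fixed number $n\ge3$ of players and $k\to\infty$ actions each, work of Johnston, Savery, Scott and Tarbush determines the probability that BRD reaches a Pure Nash Equilibrium (PNE). It leaves open how long this takes and which PNE is selected. We answer both questions. Each PNE carries a weight, which is read off its backward neighbourhood and is asymptotically an average of Galton--Watson martingale limits. Given the game, the convergence time divided by $k^{n-1}$ is asymptotically exponential, with rate proportional to the total weight, and a PNE is selected with probability proportional to its own weight. No algorithm based on best-response queries is faster by more than a constant factor. When there is no PNE, we prove that BRD exhibits cutoff at time $n\log k/\log(n-1)$. One step of our approach is a backward exploration like the one that Collevecchio, Nguyen and Zhong used for two-action games.
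\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Motivation}
A common argument for Pure Nash Equilibria (PNEs) as predictions of play is that myopic players will find them. The standard model of such players is Best Response Dynamics (BRD), in which one player at a time, chosen at random, optimises against the current actions of the others. Random games allow us to test this argument on typical instances. Consider $n\ge3$ players with $k$ actions each and i.i.d.\ atomless payoffs, where $k$ is large. The number of PNEs is then approximately Poisson with mean one \cite{RS}. Three questions arise.

$\bullet$ \textit{Does BRD reach a PNE?} Heinrich et al.\ \cite{H} conjectured that it does with high probability whenever a PNE exists. Johnston, Savery, Scott and Tarbush \cite{JSST2} showed that the truth is slightly different. Each PNE has a small probability, depending on $n$, of being accessible from only a few profiles. The remaining PNEs are accessible from every non-equilibrium profile.

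$\bullet$ \textit{How long does it take?} Accessibility says that some path leads to a PNE, and not how soon a random walk will follow such a path. The convergence time is singled out in \cite{JSST1} as an important issue which the connectivity approach does not address. To our knowledge, even its order of magnitude was unknown for $n\ge 3$ and large $k$.

$\bullet$ \textit{Which PNE is reached?} When several PNEs are accessible from everywhere, connectivity does not distinguish between them.

The goal of this paper is to answer the last two questions for every fixed $n\ge3$. We obtain the joint limit law of the convergence time and of the selected PNE, conditionally on the game.

\subsection{Further background}
With two players, BRD is essentially deterministic and usually ends in a cycle. Its duration and its cycles are described in \cite{ACH,H,KLZ}. Convergence times for two players with correlated payoffs were obtained in \cite{MQS}, and basins of attraction in two-player potential games in \cite{CMQS}. For $n\ge3$, the analysis in \cite{H} covers players who move in a fixed cyclic order, in which case convergence is rare. The random order with many actions is studied there by simulation.

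For many players with two actions, Amiet, Collevecchio, Scarsini and Zhong \cite{ACSZ} related the game to bond percolation on the hypercube. Collevecchio, Nguyen and Zhong \cite{CNZ} combined this coupling with an analysis of local clusters, and proved that in the presence of ties BRD meets a PNE before any trap. Connectivity for many players and more than two actions was established in \cite{JSST1}. The closest work to ours is \cite{JSST2}, where the backward neighbourhood of a PNE is already compared with a Galton--Watson tree in order to decide whether the PNE is accessible.

Our results also have analogues for sparse random digraphs. Bordenave, Caputo and Salez \cite{BCS} proved cutoff for the directed configuration model and described its stationary law by a branching martingale; see also \cite{ABP}. These theorems do not apply to games. The digraph below has order $k^{n-1}$ vertices, but each vertex has only $k$ possible out-neighbourhoods, and there are order $k^{n-2}$ short cycles.

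\subsection{Basic concepts from Game Theory}
Fix $n\ge3$ and set $d:=n-1$. The set of \emph{profiles} is $\V=[k]^n$, and player $i$ has payoff function $g_i\colon\V\to\mathbb R$. A \emph{line in direction $i$} is a set of $k$ profiles which agree outside coordinate $i$. The set $\Li$ of all lines has cardinality
$$M:=nk^{d}.$$
We write $T(x)$ for the set of the $n$ lines through $x$. Two distinct lines \emph{cross} if they share a profile, which is then unique. Each line is crossed by $kd$ others.

We assume there are no ties. The \emph{winner} $w(L)$ of a line $L$ in direction $i$ is the profile which maximises $g_i$ on $L$.

\begin{definition}
A profile $z$ is a PNE if $w(L)=z$ for all $L\in T(z)$. The set of PNEs is denoted by $\pne$. \emph{BRD} is the Markov chain $(X_t)_{t\ge0}$ in which $X_{t+1}$ is the winner of a uniformly chosen line of $T(X_t)$. We set $\tau:=\inf\{t\colon X_t\in\pne\}$.
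\end{definition}

It is convenient to follow lines instead of profiles. The \emph{line walk} $(Y_s)_{s\ge0}$ is the Markov chain on $\Li$ with kernel
$$Q(L,L'):=\tfrac1d\,\mathbf 1\{L'\neq L,\ w(L)\in L'\}.$$
A \emph{path} of length $h$ is a sequence $(L_0,\dots,L_h)$ with $Q(L_s,L_{s+1})>0$ for all $s<h$. List the lines chosen by BRD, and delete the steps at which the same player is chosen again. The result is a line walk with $Y_0$ uniform on $T(X_0)$, and
\begin{equation}\label{time}
X_t=w(Y_{N_t})\quad\text{for } t\ge1,
\end{equation}
where $N_t$ is Binomial$(t-1,d/n)$ and independent of $Y$.

\subsection{Random games}
Let the payoffs be i.i.d.\ and atomless. The winners $(w(L))_{L\in\Li}$ are then independent, and $w(L)$ is uniform on $L$. We identify the game with $w$ and denote its law by $\Prob$. Given the game, $P_x$ is the \emph{quenched} law of the processes with $X_0=x$, and $P_\sigma$ is that of the line walk with initial distribution $\sigma$. Averaging over $w$ gives the \emph{annealed} law.

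Limits are taken as $k\to\infty$ with $n$ fixed. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one, and $o_{\Prob}(1)$ denotes a quantity tending to zero in probability. We write $U$ for the uniform law on $\Li$, $U_A$ for the uniform law on $A\subseteq\Li$, and $\|\cdot\|$ for total variation distance.

Fix any sequence of integers $h_k\to\infty$ with $h_k\le\log k$. The \emph{weight} of a PNE $z$ is
$$\Lambda(z):=\frac{\#\{\text{paths }(L_0,\dots,L_{h_k})\colon z\in L_{h_k},\ z\notin L_s\text{ for }s<h_k\}}{n\,d^{\,h_k}}.$$
The total weight is $\Lb:=\sum_{z\in\pne}\Lambda(z)$.

Let $d^hW_h$ be the size of generation $h$ in a Galton--Watson process with one ancestor and Poisson$(d)$ offspring. We use the following classical facts \cite[Chapter I]{AN}. The martingale $W_h$ converges a.s.\ to a limit $W$ of mean one. Both $\Prob(W=0)$ and $\lim_h\Prob(W_h=0)$ equal the root $\eta\in(0,1)$ of $\eta=\ee^{d(\eta-1)}$. The Laplace transform $\varphi(s):=\E\ee^{-sW}$ satisfies
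\begin{equation}\label{laplace}
\varphi(ds)=\ee^{d(\varphi(s)-1)}.
\end{equation}
Finally, let $\Lambda^*_1,\Lambda^*_2,\dots$ be independent, each distributed as the average of $n$ independent copies of $W$.

\subsection{Main result}

\begin{theorem}\label{main}
Fix $n\ge3$, and let $x=x_k$ be any deterministic initial profile.
\begin{enumerate}
\item[(i)] Conditionally on $|\pne|=m$, the weights of the PNEs, listed in random order, converge in distribution to $(\Lambda_1^*,\dots,\Lambda_m^*)$.
\item[(ii)] With the convention $0/0=0$,
$$\sup_{s\ge0}\ \max_{z\in\pne}\Big|P_x\big(\tau\le sk^{n-1},\,X_\tau=z\big)-\frac{\Lambda(z)}{\Lb}\Big(1-\ee^{-\frac{n-1}{n}\Lb s}\Big)\Big|=o_{\Prob}(1).$$
\item[(iii)] For each $s>0$,
$$\max_{y\in\V}P_y(\tau>sk^{n-1})\le \ee^{-\frac{n-1}{n}\Lb s}+o_{\Prob}(1).$$
\end{enumerate}
\end{theorem}

Thus, given the game, the convergence time and the selected PNE are asymptotically independent. Averaging over the game gives an explicit law with a polynomial tail.

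\begin{corollary}\label{cor}
Under the annealed law, for each $s>0$,
$$\Prob(\tau>sk^{n-1})\to\exp\Big(\varphi\big(\tfrac{n-1}{n^2}s\big)^n-1\Big),\qquad \Prob(\tau=\infty)\to\exp(\eta^n-1).$$
As $s\to\infty$, the difference between these two limits is of order $s^{-\kappa}$, where $\kappa=-\log(d\eta)/\log d$.
\end{corollary}

The limit of $\Prob(\tau=\infty)$ can already be deduced from \cite{JSST2}. For three players, $\kappa\approx1.30$. The next observation shows that $k^{n-1}$ is the best possible order. A \emph{query} returns the winner of a chosen line, so that one step of BRD uses one query.

\begin{proposition}\label{query}
An adaptive randomised algorithm making at most $q$ queries outputs a PNE with probability at most $(q+1)/k^{n-1}$.
\end{proposition}

Theorem~\ref{main} rests on an analysis of games without PNEs, which yields a sharp result of its own.

\begin{theorem}\label{cutoff}
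Fix $n\ge3$ and $\epsilon\in(0,1)$, and set $t_*:=n\log k/\log(n-1)$. Conditionally on $\pne=\emptyset$, w.h.p.\ BRD has a unique stationary distribution $\overline\pi$, and
\begin{align*}
\min_{x\in\V}\big\|P_x(X_{\lfloor(1-\epsilon)t_*\rfloor}\in\cdot)-\overline\pi\big\|&=1-o_{\Prob}(1),\\
\max_{x\in\V}\big\|P_x(X_{\lceil(1+\epsilon)t_*\rceil}\in\cdot)-\overline\pi\big\|&=o_{\Prob}(1).
\end{align*}
\end{theorem}

\begin{remark}
Our theorems concern the regime of fixed $n$ and large $k$. They make no claim about a growing number of players. In particular, they do not cover the two-action model, for which \cite{CNZ} announces work on hitting times.
\end{remark}

\subsection{Strategies of the proof}
Two of our ideas have counterparts in \cite{CNZ}. The first is to explore the oriented graph backwards from a vertex and couple the exploration with an independent model. In our sparse setting, bond percolation is replaced by a Galton--Watson forest, as in \cite{JSST2} (Lemma~\ref{GW}). The second is that the orientations which make a vertex a PNE stay hidden until the process arrives next to it. One may therefore study a process which is never absorbed, and regard its successive stretches as trials. We implement this by planting the PNEs in a game which has none (Lemma~\ref{plant}).

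In \cite{CNZ} there are exponentially many PNEs, and a polynomial lower bound on the success probability of a trial is enough. Here there are only a few PNEs, and we need this probability to first order, however the previous trial ended. This requires a mixing estimate from every initial state, which we prove in Section~\ref{smix}. A second moment computation treats a fixed initial line (Lemma~\ref{typical}). We then show that the walk cannot be confined to a small region (Lemma~\ref{grow}), and use concentration to treat all initial lines at once (Lemma~\ref{conc}). Approximating the stationary law by $UQ^h$, and bounding quenched probabilities by running many walks in one environment, are devices from \cite{BCS}. Section~\ref{shit} concludes with a block argument in the spirit of \cite{Al}.

\section{Randomly oriented lines and branching processes}

This section describes the local structure of the game. The averaged kernel $\Qb:=\E Q$ moves from a line to a uniformly chosen line crossing it. It is symmetric, its entries are at most $1/(kd)$, and $U\Qb=U$. The first lemma says that short walks rarely meet lines which have already been inspected.

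\begin{lemma}\label{fresh}
Let $F\subseteq H\subseteq\Li$ be deterministic, and condition on the winners of the lines in $F$. If the line walk starts outside $H$, then the annealed probability that within $t$ steps it enters $H$ or revisits a line is at most $t(|H|+t)/k$.
\end{lemma}

\begin{proof}
Reveal winners as the walk needs them. Until the event occurs, each step is made from a line with unrevealed winner, so it has law $\Qb$. A union bound over the steps gives the claim.
\end{proof}

A tuple $S=(z_1,\dots,z_m)$ of profiles is \emph{admissible} if the sets $T(z_j)$ are disjoint. In that case, let $w^S$ be obtained from $w$ by making $z_j$ the winner of all lines in $T(z_j)$, for each $j$. Otherwise set $w^S=w$. Let $\Prob_0$ be the law under which $w$ is conditioned on $\pne=\emptyset$ and $z_1,\dots,z_m$ are uniform profiles, independent of each other and of $w$.

\begin{lemma}\label{plant}
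For each fixed $m\ge0$, we have $\Prob(|\pne|=m)\to\ee^{-1}/m!$. Conditionally on $|\pne|=m$, the joint law of the game and of its randomly ordered PNEs is within total variation distance $o(1)$ of the law of $(w^S,S)$ under $\Prob_0$.
\end{lemma}

\begin{proof}
Distinct PNEs never share a line. For admissible $S$, the event that all $z_j$ are PNEs has probability $k^{-nm}$, and given this event the game has the law of $w^S$. Let $\Phi$ take values in $[0,1]$, and let $S$ be uniform and independent of $w$. Summing over tuples gives
$$\E\big[\Phi(w,\pne);|\pne|=m\big]=\frac1{m!}\E\big[\Phi(w^S,S);\ S\text{ admissible},\ \pne(w^S)=S\big].$$
The PNEs of $w^S$ are the $z_j$, together with those PNEs of $w$ which lie on no line of $\bigcup_jT(z_j)$. The tuple $S$ is admissible w.h.p., and the expected number of PNEs of $w$ on these lines is at most $mnk^{1-n}$. Hence the right-hand side equals
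$$\frac1{m!}\E\big[\Phi(w^S,S);\pne(w)=\emptyset\big]+o(1),$$
uniformly in $\Phi$. The choice $\Phi=1$ gives $\Prob(|\pne|=m)=\Prob(\pne=\emptyset)/m!+o(1)$. As $\E|\pne|=1$, the variable $|\pne|$ is tight, and so $\Prob(\pne=\emptyset)\to\ee^{-1}$. Both claims follow.
\end{proof}

In particular, whatever holds w.h.p.\ under $\Prob$ also holds w.h.p.\ under $\Prob_0$. Set
$$Z_h(L):=M\cdot UQ^h(L)=d^{-h}\,\#\{\text{paths of length $h$ ending at }L\}.$$
Permutations of players and of actions preserve $\Prob$ and act transitively on $\Li$. Hence $\E Z_h(L)=1$ for every $L$.

\begin{lemma}\label{GW}
Fix $h$ and $m$, and let $z_1,\dots,z_m$ be independent uniform profiles, independent of the game. Under both $\Prob$ and $\Prob_0$, the $nm$ variables $Z_h(L)$, with $L\in T(z_j)$ and $j\le m$, converge jointly in distribution to independent copies of $W_h$.
\end{lemma}

\begin{proof}
We first work under $\Prob$. W.h.p.\ the $nm$ lines are distinct. Declare them \emph{discovered} at depth $0$, and process the discovered lines of depth less than $h$ one at a time. To process $L$, consider each line $L'$ which crosses $L$ at a profile lying on no other discovered line, and test whether that profile is $w(L')$. The lines which pass the test are the children of $L$, and become discovered.

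Suppose that at most $R$ lines have been discovered so far. Then between $d(k-R)$ and $dk$ lines are tested. Each of them has undergone at most $R$ earlier tests, all negative and all at other profiles. Given the past, the tests are therefore independent, with success probabilities in $[1/k,1/(k-R)]$. So the number of children is within total variation distance $o(1)$ of Poisson$(d)$. As $R$ is arbitrary, the forest converges in law to $nm$ independent Galton--Watson trees cut at depth $h$.

For a root $L$, let $d^hZ'_h(L)$ be the number of its descendants at depth $h$. Then $Z_h'(L)\le Z_h(L)$. Fatou's lemma gives $\liminf\E Z_h'(L)\ge1=\E Z_h(L)$. Hence $Z_h(L)-Z'_h(L)\to0$ in mean, which proves the claim under $\Prob$.

Let $\Phi$ be bounded and continuous on $\mathbb R^n$. By the cases $m=1,2$ and Chebyshev's inequality, the average
$$k^{-n}\sum_{z\in\V}\Phi\big((Z_h(L))_{L\in T(z)}\big)$$
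converges in probability to the expectation of $\Phi$ at $n$ independent copies of $W_h$. This remains true under $\Prob_0$. Since the $z_j$ are independent given the game, the claim under $\Prob_0$ follows.
\end{proof}

\section{Proof of Theorem~\ref{cutoff}}\label{smix}

\subsection{Regular itineraries}
An \emph{itinerary} of length $t$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_t)$ of lines in which consecutive lines cross. Let $x_s$ be the profile common to $\gamma_s$ and $\gamma_{s+1}$. For a kernel $K$, write $K(\gamma):=\prod_{s<t}K(\gamma_s,\gamma_{s+1})$. Set $\ell:=\lceil\sqrt{\log k}\rceil$.

\begin{definition}
An itinerary is \emph{clean} if its lines are distinct and each $x_s$ lies on none of them except $\gamma_s$ and $\gamma_{s+1}$. It is \emph{balanced} if any $\ell$ consecutive lines include all $n$ directions. It is \emph{regular} if it is clean and balanced.
\end{definition}

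\begin{lemma}\label{reg}
Let $\gamma$ be a $\Qb$-walk started from any line.
\begin{enumerate}
\item[(i)] If $t\le\log^2k$, then $(\gamma_0,\dots,\gamma_t)$ is regular w.h.p.
\item[(ii)] For $r\ge\ell$ and $L\in\Li$, the probability that $\gamma_0,\dots,\gamma_{r-1}$ include all directions and $\gamma_r=L$ is at most $(1+nd^{-\ell})/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the past, a new line equals a specified earlier line with probability at most $1/(kd)$, and contains a specified profile with probability at most $n/(kd)$. Also, $x_s$ is uniform on $\gamma_s$, so it lies on a specified earlier line other than $\gamma_s$ with probability at most $1/k$. Thus cleanness fails with probability $O(t^2/k)$. The directions form a simple random walk on the complete graph with $n$ vertices. Hence balance fails with probability at most $n(t+1)(1-1/d)^{\ell-1}=o(1)$. This proves (i).

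For (ii), condition on the directions. The profile $x_s$ is obtained by resampling the coordinate in the direction of $\gamma_s$. If all directions occur before time $r$, then $x_{r-1}$ is uniform on $\V$, and $\gamma_r$ is uniform among the $k^d$ lines in its direction. Finally, $\gamma_r$ has a given direction with probability at most $1/n+d^{-r}$.
\end{proof}

\subsection{Mixing from a fixed line}
The next lemma shows that, from a fixed line, the law of the walk is eventually close to a measure determined by backward neighbourhoods.

\begin{lemma}\label{typical}
Suppose that $d^t/M\to\infty$ and $t\le\log^2k$. For each fixed $h\ge1$ and any line $a$,
$$\limsup_{k\to\infty}\E\|Q^t(a,\cdot)-UQ^h\|\le d^{-h/2}.$$
Consequently, $\E\|Q^t(a,\cdot)-UQ^t\|\to0$.
\end{lemma}

\begin{proof}
Let $\mu(y)$ be the sum of $Q(\gamma)$ over regular itineraries of length $t$ from $a$ to $y$. Let $\nu(y)$ be the sum of $Q(\gamma)/M$ over regular itineraries of length $h$ ending at $y$. Then $\mu\le Q^t(a,\cdot)$ and $\nu\le UQ^h$. Since $\E Q(\gamma)=\Qb(\gamma)$ for clean $\gamma$, Lemma~\ref{reg} shows that both $\mu$ and $\nu$ have expected mass $1-o(1)$. Writing $\langle\mu,\nu\rangle:=\sum_y\mu(y)\nu(y)$, we shall prove that
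\begin{align}
M\,\E\langle\mu,\mu\rangle&\le\textstyle\sum_{j\ge0}d^{-j}+o(1),\label{mm}\\
M\,\E\langle\nu,\nu\rangle&\le\textstyle\sum_{j=0}^hd^{-j}+o(1),\label{nn}\\
M\,\E\langle\mu,\nu\rangle&\ge\textstyle\sum_{j=0}^hd^{-j}-o(1).\label{mn}
\end{align}
Together these give $M\,\E\langle\mu-\nu,\mu-\nu\rangle\le d^{-h}+o(1)$, and the first assertion follows by the Cauchy--Schwarz inequality. By symmetry, the expectations involved do not depend on $a$. Averaging over $a$, using the triangle inequality and letting $h\to\infty$ then gives the second assertion.

For a regular $\gamma$, let $\Gamma$ be the set of its lines other than the last. Define a kernel $Q_\gamma$ as follows. From $\gamma_s\in\Gamma$ it moves to one of the $d$ other lines through $x_s$, chosen uniformly. From a line outside $\Gamma$ it moves according to $\Qb$. Note that $Q(\gamma)>0$ exactly when $w(\gamma_s)=x_s$ for all $\gamma_s\in\Gamma$. By independence of the winners, for regular $\gamma$ and $\gamma'$,
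\begin{equation}\label{two}
\E[Q(\gamma)Q(\gamma')]=\Qb(\gamma)\,Q_\gamma(\gamma').
\end{equation}
In the rest of this proof, $Y$ denotes a $Q_\gamma$-chain and $P$ its law. By cleanness, from $\gamma_s\in\Gamma$ the chain moves to $\gamma_{s+1}$ with probability $1/d$, and otherwise to a line not in $\gamma$.

\medskip\noindent\emph{Proof of \eqref{mm}.} Fix a regular $\gamma$ of length $t$ and let $Y_0=\gamma_0$. Let $\mathcal B_s$ be the event that $(Y_0,\dots,Y_s)$ is balanced. By \eqref{two}, it suffices to bound $P(Y_t=\gamma_t,\mathcal B_t)$ uniformly in $\gamma$. Set
$$u_s:=P(Y_s\in\Gamma,\ \mathcal B_s),\qquad f_s(y):=P(Y_{s-1}\notin\Gamma,\ Y_s=y,\ \mathcal B_s),$$
with $u_s=0$ for $s<0$. Let $v_s:=P(Y_{s-1}\in\Gamma,\,Y_s\notin\Gamma,\,\mathcal B_{s-1})$, so that $v_s\le u_{s-1}$. After each exit from $\Gamma$, the chain returns within $t$ steps with probability at most $t^2/k$. Hence $\sum_{s\le t}v_s\le(1-t^2/k)^{-1}$.

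Decompose $f_s(y)$ according to the time $s-r$ of the last exit from $\Gamma$. The remaining $r\ge1$ steps have kernel $\Qb$. They end at $y$ with probability at most $1/k$, and for $r\ge\ell$ we may use Lemma~\ref{reg}(ii) instead. Thus, uniformly in $y$ and $1\le s\le t$,
\begin{equation}\label{fs}
f_s(y)\le\frac{1+o(1)}{M}+\frac1k\sum_{r=1}^{\ell-1}u_{s-r-1}.
\end{equation}
It follows that, for large $k$,
$$u_s\le\frac{u_{s-1}}d+\sum_{y\in\Gamma}f_s(y)\le\frac{u_{s-1}}d+\frac{2t}M+\frac tk\sum_{r=1}^{\ell-1}u_{s-r-1}.$$
Set $\theta:=d^{-1+1/(2d)}\in(1/d,1)$. We claim that $u_s\le\theta^s+8t/M$. This holds for $s=0$. Assuming it at earlier times, the last display is at most
$$\theta^s\Big(\frac1{d\theta}+\frac{t\ell\theta^{-\ell}}k\Big)+\frac tM\Big(\frac8d+2+\frac{8t\ell}k\Big).$$
Since $t\ell\theta^{-\ell}=k^{o(1)}$, the claim follows for large $k$. Substituting it into \eqref{fs} gives
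\begin{equation}\label{fs2}
f_s(y)\le\frac{1+o(1)}M+k^{-1+o(1)}\theta^s.
\end{equation}

On $\{Y_t=\gamma_t\}$, let $j$ be maximal such that $Y$ and $\gamma$ agree at times $t-j,\dots,t$. If $j<t$, then cleanness forces $Y_{t-j-1}\notin\Gamma$. Therefore
\begin{equation}\label{merge}
P(Y_t=\gamma_t,\mathcal B_t)\le d^{-t}+\sum_{j=0}^{t-1}d^{-j}f_{t-j}(\gamma_{t-j}).
\end{equation}
We have $d^{-t}=o(1/M)$ and $\theta^t\le M^{-1+1/(2d)}=O(\sqrt k/M)$. As $d\theta>1$, the second term of \eqref{fs2} contributes at most $k^{-1+o(1)}\theta^t\sum_j(d\theta)^{-j}=o(1/M)$ to \eqref{merge}. This proves \eqref{mm}.

\medskip\noindent\emph{Proof of \eqref{nn}.} Now let $\gamma$ have length $h$, and let $Y_0$ have law $U$. Until it visits $\Gamma$, the chain is a stationary $\Qb$-walk. It therefore visits $\Gamma$ before time $h$ with probability at most $h^2/M$. For $1\le s\le h$ we deduce that
$$P(Y_{s-1}\notin\Gamma,\ Y_s=y)\le\frac1M+\frac{h^2}{Mk}.$$
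Decompose as in \eqref{merge}, with first term $P(Y_0=\gamma_0)d^{-h}=d^{-h}/M$. This gives $M\,P(Y_h=\gamma_h)\le\sum_{j=0}^hd^{-j}+o(1)$, and \eqref{nn} follows from \eqref{two}.

\medskip\noindent\emph{Proof of \eqref{mn}.} We may take $a$ uniform. By \eqref{two},
$$M\,\E\langle\mu,\nu\rangle=\sum_\gamma\frac{\Qb(\gamma)}M\sum_{\gamma'}Q_\gamma(\gamma'),$$
where $\gamma,\gamma'$ are regular, have lengths $t,h$, and end at the same line. For $0\le j\le h$, consider those $\gamma'$ which end with $\gamma_{t-j},\dots,\gamma_t$ and whose first $h-j$ lines are not in $\gamma$. These classes are disjoint.

By the symmetry of $\Qb$, the contribution of class $j$ is $d^{-j}$ times the probability of success in the following experiment. Sample a stationary $\Qb$-walk $\gamma$. From $\gamma_{t-j}$ run a further $\Qb$-walk of $h-j$ steps, and reverse it to form the beginning of $\gamma'$. Success means that the new steps avoid $\gamma$ and that both itineraries are regular. The new steps meet $\gamma$ with probability at most $h(t+1)/k$. Both $\gamma$ and $\gamma'$ are stationary $\Qb$-walks, so they are regular w.h.p. Summing over $j$ proves \eqref{mn}.
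\end{proof}

\subsection{Mixing from every line}
Throughout this subsection, set
$$t:=\lceil\log_dM+\log\log k\rceil,\qquad q:=\lceil\log^2k\rceil,\qquad r:=2n+\lceil5\log_dq\rceil.$$
Let $D:=d^{r+1}$, and note that $D=O(q^5)$. For a line $a$, let $A_j(a)$ be the set of lines whose shortest path from $a$ has length $j$, and write $A(a):=A_r(a)$. The following lemma shows that only a PNE can stop these sets from growing.

\begin{lemma}\label{grow}
W.h.p., either $\pne\neq\emptyset$, or $|A(a)|\ge d^{r-2n}\ge q^5$ for every line $a$.
\end{lemma}

\begin{proof}
Run a breadth-first search from $a$, revealing one at a time the winners of the lines in $A_0(a),\dots,A_{r-1}(a)$. At most $D$ lines are found. Call a step \emph{defective} if the revealed winner $w(L)$ lies on a line other than $L$ which has already been found. Given the past, this has probability at most $D/k$. The probability that the search from some $a$ has at least $n$ defective steps is therefore at most $M(D^2/k)^n=o(1)$. Assume from now on that every search has at most $d$ defective steps, and that $\pne=\emptyset$.

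A non-defective step finds $d$ new lines. Suppose that $A_j(a)=\emptyset$ for some $j\le r$. Then the set of lines found is closed under $Q$, and its size $p$ satisfies $p\ge1+d(p-d)$. This gives $p\le d+1=n$, so the set is exactly $T(w(a))$. All its lines have winner $w(a)$, since any other winner would lead out of the set. Thus $w(a)$ is a PNE, a contradiction.

Hence all levels are nonempty. If $b_j$ steps at level $j$ are defective, then $|A_{j+1}(a)|\ge d(|A_j(a)|-b_j)$. One of the $n$ pairs of levels $\{0,1\},\dots,\{2n-2,2n-1\}$ has no defective step. So $|A_j(a)|\ge d^2$ for some $j\le2n$. Iterating the recursion from this level, and using $\sum_ib_i\le d$, we obtain $|A_r(a)|\ge d^{r-j}(d^2-d)\ge d^{r-2n}$.
\end{proof}

Lemma~\ref{typical} is too weak for a union bound over initial lines. However, once the initial law is spread over $q^5$ lines, no single winner has much influence, and the estimate holds with overwhelming probability.

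\begin{lemma}\label{conc}
Fix $\epsilon>0$. W.h.p., every line $a$ with $|A(a)|\ge q^5$ satisfies $\|U_{A(a)}Q^t-UQ^t\|\le\epsilon$.
\end{lemma}

\begin{proof}
Fix $a$ and condition on the search above, writing $\Prob'$ and $\E'$ for the conditional law and expectation. The search reveals the winners of a set $F$ with $|F|\le D$, and determines $A=A(a)$, which is disjoint from $F$. The other winners remain independent and uniform. Assume that $|A|\ge q^5$, and regard $A$ as fixed. Set
$$f(w):=\|U_AQ^t-UQ^t\|,\qquad c_L(w):=\sum_{\sigma\in\{U_A,U\}}P_\sigma(Y\text{ visits $L$ before time }t).$$
It suffices to show that $\Prob'(f>\epsilon)=o(1/M)$, uniformly in the conditioning. Note that $\sum_Lc_L\le2t$. Walks in two games can be coupled until they reach a line where the games differ. Hence
\begin{equation}\label{lip}
|f(w)-f(w')|\le\sum_{L\colon w(L)\ne w'(L)}c_L(w).
\end{equation}

We first bound the mean. Obtain $w'$ by resampling the winners on $F$. Then $w'$ has the unconditioned law, so $\E'f(w')=o(1)$ by Lemma~\ref{typical} and convexity. By Lemma~\ref{fresh},
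$$\E'\sum_{L\in F}c_L(w)\le D\Big(\frac DM+\frac{2t(D+t)}k\Big)=o(1).$$
Thus \eqref{lip} gives $\E'f=o(1)$, and $\Prob'(f\le\epsilon/2)\ge1/2$ for large $k$.

We next bound the influences. Fix $L\notin F$ and $\sigma\in\{U_A,U\}$, and let $g:=P_\sigma(Y\text{ visits $L$ before time }t)$. Then $\E'g^q$ is the probability that $q$ independent walks in the same game all visit $L$ before time $t$. Generate these walks in turn. Before each one, let $H$ consist of $F$, the line $L$, and the lines visited by the previous walks. We have $|H\setminus F|\le qt\le q^2$. The new walk starts in $H$ with probability at most $\max\{q^{-3},(D+q^2)/M\}$. By Lemma~\ref{fresh}, it enters $H$ later with probability at most $t(D+q^2+t)/k$. Hence $\E'g^q\le(2q^{-3})^q$, and Markov's inequality gives $\Prob'(g>q^{-2})\le(2/q)^q$.

By a union bound, outside an event of probability $2M(2/q)^q$ we have $c_L\le2q^{-2}$ for all $L\notin F$, and so $\sum_{L\notin F}c_L^2\le4/q$. Applying Lemma~\ref{tal} of the appendix to the winners outside $F$, we conclude that
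\[\Prob'(f>\epsilon)\le2M(2/q)^q+2\ee^{-\epsilon^2q/64}=o(1/M).\qedhere\]
\end{proof}

When $Q$ has a unique stationary law, we denote it by $\pi$; otherwise we set $\pi:=U$. Let $\Delta(s):=\max_{a}\|Q^s(a,\cdot)-\pi\|$.

\begin{lemma}\label{mix}
Under $\Prob_0$ the following hold.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that, w.h.p., $Q$ has a unique stationary law and $\Delta(s)\le2\ee^{-cs/\log k}$ for all $s$.
\item[(ii)] For each $\epsilon>0$, $\lim_{h\to\infty}\limsup_{k\to\infty}\Prob_0(\|\pi-UQ^h\|>\epsilon)=0$. Moreover, $\|\pi-UQ^{h}\|=o_{\Prob}(1)$ whenever $h\to\infty$ with $k$.
\item[(iii)] For each $\epsilon>0$, $\Delta(\lfloor(1+\epsilon)\log_dM\rfloor)=o_{\Prob}(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\delta:=d^{-2n}$. Each line of $A(a)$ has $Q^r(a,\cdot)$-mass at least $d^{-r}$. By Lemma~\ref{grow}, w.h.p.
\begin{equation}\label{minor}
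Q^r(a,\cdot)\ge\delta\,U_{A(a)}\quad\text{for all }a.
\end{equation}
Together with Lemma~\ref{conc} for $\epsilon=1/4$, this shows that any two rows of $Q^{r+t}$ are at distance at most $1-\delta/2$. Hence the stationary law is unique, and $\Delta(s)\le(1-\delta/2)^{\lfloor s/(r+t)\rfloor}$. As $r+t=O(\log k)$, (i) follows.

For $t':=\lfloor\log^2k\rfloor$ and any line $a$,
$$\|\pi-UQ^h\|\le\Delta(t')+\|Q^{t'}(a,\cdot)-UQ^h\|.$$
The first part of (ii) thus follows from (i) and Lemma~\ref{typical}. The second part holds because $\|\pi-UQ^h\|$ is non-increasing in $h$.

By (ii) and Lemma~\ref{conc}, $\epsilon_k:=\max_a\|U_{A(a)}Q^t-\pi\|=o_{\Prob}(1)$. For $s\ge t$, \eqref{minor} gives $\Delta(s+r)\le\delta\epsilon_k+(1-\delta)\Delta(s)$. Therefore $\Delta(t+jr)\le\epsilon_k+(1-\delta)^j$ for all $j\ge0$. Since $t\sim\log_dM$ and $r=o(\log k)$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cutoff}]
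Let $\overline\pi$ be the image of $\pi$ under $w$. By \eqref{time} and Lemma~\ref{mix}(i), w.h.p.\ the law of $X_u$ converges to $\overline\pi$ as $u\to\infty$, from every initial profile. So $\overline\pi$ is the unique stationary law. Since $(d/n)t_*\sim\log_dM$, the upper bound follows from Lemma~\ref{mix}(iii) and the law of large numbers for $N_u$.

Let $u=\lfloor(1-\epsilon)t_*\rfloor$. W.h.p.\ $N_u\le(1-\epsilon/2)\log_dM$, and then $X_u$ lies in a set of $O(M^{1-\epsilon/2})$ profiles determined by $x$ and the game. Each profile wins at most $n$ lines. It therefore suffices to show that $\pi(B)=o_{\Prob}(1)$ uniformly over sets $B$ of $O(M^{1-\epsilon/2})$ lines. For any $h$ and $C$,
$$\pi(B)\le\|\pi-UQ^h\|+\frac{C|B|}M+\frac1M\sum_{L\in\Li}(Z_h(L)-C)_+.$$
Under $\Prob$, the last term has mean $1-\E\min\{Z_h(L),C\}$, which tends to $\E(W_h-C)_+$ by Lemma~\ref{GW}. Letting $k$, then $C$, and then $h$ tend to infinity completes the proof.
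\end{proof}

\section{Proof of Theorem~\ref{main}}\label{shit}

\subsection{Weights of the planted equilibria}
Fix $m\ge1$. In view of Lemma~\ref{plant}, we work under $\Prob_0$ and study the game $w^S$. We may assume that $S$ is admissible, so that the PNEs of $w^S$ are $z_1,\dots,z_m$. Set
$$T_j:=T(z_j),\qquad T:=\bigcup_{j=1}^mT_j,\qquad \lambda_j:=k^d\pi(T_j),\qquad\lambda:=\sum_{j=1}^m\lambda_j.$$
Here and below, $Q$, $\pi$, $Z_h$ and $Y$ refer to the game $w$, which has no PNE. The quantities $\Lambda$, $\Lb$, $X$ and $\tau$ refer to $w^S$. The line walks of the two games can be coupled up to and including the time
$$\xi:=\inf\{s\colon Y_s\in T\}.$$
The advantage of $Y$ is that it is independent of $S$. Writing $\E_S$ for the average over $S$ alone, we have for distinct lines $L,L'$,
\begin{equation}\label{avg}
\E_S\mathbf 1\{L\in T_j\}=k^{-d},\qquad \E_S\mathbf 1\{L,L'\in T\}\le mk^{-n}+m^2k^{-2d}\le2m^2k^{-n}.
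\end{equation}
Let $b:=\lceil\log^3k\rceil$ and $B:=\lceil\log^4k\rceil$. By Lemma~\ref{mix}(i), w.h.p.\ $\Delta(b)\le M^{-2}$. We first show that repeated visits to $T$ within a short time are negligible.

\begin{lemma}\label{double}
For $\sigma\in\{U,\pi\}$,
$$\max_{s<B}\ k^d\,\E_SP_\sigma(Y_s\in T,\ \xi<s)=o_{\Prob}(1).$$
\end{lemma}

\begin{proof}
Let $\rho_\sigma$ be the $P_\sigma$-probability that $Y$ revisits a line within $B$ steps. Distinguish whether or not $Y_s$ is one of $Y_0,\dots,Y_{s-1}$. By \eqref{avg}, the quantity in the statement is at most $m\rho_\sigma+2m^2B/k$. Lemma~\ref{fresh} gives $\rho_U=o_{\Prob}(1)$. Moreover, $\rho_\pi$ is at most $\Delta(b)$ plus the $P_U$-probability of a revisit within $b+B$ steps. The same lemma thus gives $\rho_\pi=o_{\Prob}(1)$.
\end{proof}

\begin{lemma}\label{weights}
The vector $(\lambda_1,\dots,\lambda_m)$ converges in distribution to $(\Lambda_1^*,\dots,\Lambda_m^*)$, and $\Lambda(z_j)=\lambda_j+o_{\Prob}(1)$ for each $j$.
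\end{lemma}

\begin{proof}
For any $h$, \eqref{avg} gives
\begin{equation}\label{approx}
\E_S\big|\lambda_j-k^dUQ^h(T_j)\big|\le2\|\pi-UQ^h\|.
\end{equation}
Also $k^dUQ^h(T_j)=\frac1n\sum_{L\in T_j}Z_h(L)$. The first claim follows from Lemmas~\ref{GW} and~\ref{mix}(ii), on letting $k\to\infty$ and then $h\to\infty$.

In $w^S$, a path which enters some $T_i$ never leaves it. The paths counted by $\Lambda(z_j)$ are thus exactly the paths of $w$ which end in $T_j$ and avoid $T$ before their last line. That is,
$$\Lambda(z_j)=k^dP_U(\xi=h_k,\ Y_{h_k}\in T_j).$$
By Lemma~\ref{double}, this differs from $k^dUQ^{h_k}(T_j)$ by $o_{\Prob}(1)$. We conclude by \eqref{approx} with $h=h_k$ and Lemma~\ref{mix}(ii).
\end{proof}

\subsection{Successive trials}
The next lemma treats well separated stretches of the walk as independent attempts to hit $T$.

\begin{lemma}\label{hit}
For each fixed $s>0$ and $j\le m$,
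\begin{align}
P_x(\xi\le sk^d,\ Y_\xi\in T_j)&=\lambda_j\int_0^s\ee^{-\lambda u}\,\mathrm du+o_{\Prob}(1),\label{h1}\\
\max_{y\in\V}P_y(\xi>sk^d)&\le\ee^{-\lambda s}+o_{\Prob}(1).\label{h2}
\end{align}
\end{lemma}

\begin{proof}
Divide time into consecutive blocks of length $b+B$, and consider the first $J:=\lfloor sk^d/(b+B)\rfloor$ of them. Call the last $B$ times of each block a \emph{window}. From any initial state, the trajectories in the $J$ windows can be coupled with independent stationary trajectories. The coupling fails with probability at most $J\Delta(b)=o_{\Prob}(1)$.

The probability that a stationary window visits $T$, and does so first in $T_j$, is
$$p_j=B\pi(T_j)-\sum_{u<B}P_\pi(Y_u\in T_j,\ \xi<u).$$
By Lemma~\ref{double}, $k^dp_j/B=\lambda_j+o_{\Prob}(1)$. As $b=o(B)$ and the $\lambda_j$ are tight, it follows that $Jp_j=s\lambda_j+o_{\Prob}(1)$. Set $p:=\sum_jp_j$. The $J$ independent windows all avoid $T$ with probability $(1-p)^J=\ee^{-\lambda s}+o_{\Prob}(1)$, which proves \eqref{h2}. They visit $T$, and do so first in $T_j$, with probability
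$$p_j\sum_{i<J}(1-p)^i=\lambda_j\int_0^s\ee^{-\lambda u}\,\mathrm du+o_{\Prob}(1).$$

It remains to exclude visits to $T$ outside the windows. Since $x$ is deterministic, \eqref{avg} gives $\E_SP_x(\xi<b)\le bmk^{-d}$. There are $O(Jb+B)=o(k^d)$ other times up to $sk^d$ which lie outside the windows. At each of them the walk is in $T$ with probability at most $\lambda k^{-d}+\Delta(b)$. A union bound proves \eqref{h1}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The number of PNEs is tight, and the case $\pne=\emptyset$ is trivial. By Lemma~\ref{plant}, it suffices to treat $w^S$ for each fixed $m\ge1$. Part (i) is then Lemma~\ref{weights}.

A line has winner $z_j$ in $w^S$ exactly when it belongs to $T_j$. By \eqref{time}, for $u\ge1$,
$$\{\tau\le u,\ X_\tau=z_j\}=\{\xi\le N_u,\ Y_\xi\in T_j\}.$$
Since $N_u/u\to d/n$, Lemmas~\ref{weights} and~\ref{hit} give (iii), and they give (ii) for each fixed $s$. Both expressions in (ii) are non-decreasing in $s$, and the second is Lipschitz with the tight constant $\Lb$. Hence (ii) holds uniformly for $s$ in any bounded interval.

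To treat large $s$, let $H_h$ be the event that some path of length $h$ in $w$ ends in $T$. Lemma~\ref{GW} gives $\Prob_0(H_h)\to1-\Prob(W_h=0)^{nm}$, which tends to $1-\eta^{nm}$ as $h\to\infty$. By (i), $\liminf_k\Prob_0(\Lb>\epsilon)\ge\Prob(\sum_{j\le m}\Lambda_j^*>\epsilon)$, and this also tends to $1-\eta^{nm}$ as $\epsilon\downarrow0$. Since $\{\Lb>0\}\subseteq H_h$ once $h_k\ge h$, we deduce that
\begin{equation}\label{gap}
\Prob_0(\Lb=0)\to\eta^{nm},\qquad \lim_{\epsilon\downarrow0,\ h\to\infty}\ \limsup_{k\to\infty}\Prob_0(H_h,\ \Lb\le\epsilon)=0.
\end{equation}
It is therefore enough to consider the events $H_h^c$ and $\{\Lb>\epsilon\}$, for fixed $h$ and $\epsilon$.

On $H_h^c$ we have $\Lb=0$, and $\xi<\infty$ implies $\xi<h$. As $\E_SP_x(\xi<h)\le hmk^{-d}$, both expressions in (ii) are $o_{\Prob}(1)$ uniformly in $s$. On $\{\Lb>\epsilon\}$, part (iii) shows that after any fixed $s_0$ neither expression increases by more than $\ee^{-d\epsilon s_0/n}+o_{\Prob}(1)$. Taking $s_0$ large completes the proof.
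\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\E\ee^{-ds\Lambda_1^*/n}=\varphi(ds/n^2)^n$. The first limit follows by summing Theorem~\ref{main}(ii) over $z$, and then averaging with the help of part (i) and Lemma~\ref{plant}. Letting $s\to\infty$ in (ii) gives $P_x(\tau=\infty)=\mathbf 1\{\Lb=0\}+o_{\Prob}(1)$. By \eqref{gap}, its mean tends to $\sum_m\ee^{-1}\eta^{nm}/m!=\exp(\eta^n-1)$.

The map $y\mapsto\ee^{d(y-1)}$ has derivative $d\eta\in(0,1)$ at its fixed point $\eta$, and $\varphi(s)$ decreases strictly to $\eta$. Setting $a_j:=\varphi(d^j)-\eta>0$, we obtain from \eqref{laplace} that $a_{j+1}=d\eta\,a_j(1+O(a_j))$. So $a_j$ decays geometrically, and $a_j/(d\eta)^j$ has a finite positive limit. By monotonicity, $\varphi(s)-\eta$ is of order $s^{-\kappa}$. The last claim follows because $y\mapsto\exp(y^n-1)$ has positive derivative at $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{query}]
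Let the algorithm make one further query, to a line through its output. For a profile $z$, the event that some line of $T(z)$ is queried depends only on the internal randomness and on the winners of lines outside $T(z)$. It is therefore independent of $\{z\in\pne\}$, which has probability $k^{-n}$. At most $(q+1)k$ profiles lie on queried lines. Summing over $z$ bounds the success probability by $(q+1)k^{1-n}$.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Let $\Prob$ be a product measure on a finite product space. For a nonempty set $G$, define
$$d_T(w,G):=\sup\Big\{\min_{w'\in G}\sum_{i\colon w_i\ne w_i'}\alpha_i\ \colon\ \alpha_i\ge0,\ \sum_i\alpha_i^2\le1\Big\}.$$
Talagrand's convex distance inequality \cite[Section 4.1]{T} states that $\Prob(G)\,\Prob(d_T(\cdot,G)\ge u)\le\ee^{-u^2/4}$ for all $u\ge0$. We use the following standard consequence.

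\begin{lemma}\label{tal}
Let $f$ and $c_i\ge0$ be functions such that $f(w)\le f(w')+\sum_{i\colon w_i\neq w_i'}c_i(w)$ for all $w,w'$. Let $\epsilon,v>0$. If $\Prob(f\le\epsilon/2)\ge1/2$, then
$$\Prob\Big(f>\epsilon,\ \sum_ic_i^2\le v\Big)\le2\ee^{-\epsilon^2/(16v)}.$$
\end{lemma}

\begin{proof}
Take $G=\{f\le\epsilon/2\}$. If $w$ belongs to the event on the left, the choice $\alpha_i=c_i(w)/\sqrt v$ shows that $d_T(w,G)\ge\epsilon/(2\sqrt v)$. Talagrand's inequality gives the result.
\end{proof}

\end{document}
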